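\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\seq}{\Rightarrow}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\Anc}{\mathrm{Anc}}
\newenvironment{pf}{\noindent{\em Proof\/}.}{\hfill$\blacksquare$\medskip}
\title{The Cost of Eliminating Ackermann's Rule $\gamma$\\ in Some Relevance Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}

Ackermann's rule $\gamma$ infers $B$ from $A$ and $\neg A\vee B$. It is admissible in the principal relevance logics and is often compared with cut. This article addresses the question, raised by Urquhart, of how much $\gamma$ can shorten proofs. For the propositional logics we show that it gives no superpolynomial speed-up. In R and RM it can be removed in polynomial time, and the number of lines grows only by a constant factor. In E, in T, and in every finitely axiomatized extension of T whose axioms pass Meyer's metavaluation test, it can be removed with a polynomial increase in size. With quantifiers the answer changes: in EQ and TQ the rule gives a non-elementary speed-up. The upper-bound proofs resemble the method by which Beeson, Veroff, and Wos remove double negations from proofs. The quantified logic RQ is left open.

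\section{Origin of the Question}

Ackermann's calculus of rigorous implication \cite{ack} includes the rule
\[
(\gamma)\qquad \text{from $A$ and $\neg A\vee B$ infer $B$.}
\]
Anderson and Belnap dropped this rule when they formed their logic E \cite{ab}. Meyer and Dunn \cite{md} proved that no theorems were lost: $\gamma$ is admissible in E and in R. Meyer later found a short proof by metavaluations (see \cite{meyer,dr}), and the theorem was extended to quantifiers in \cite{mdl}.

These results resemble Gentzen's theorem on cut \cite{dm}, and the elimination of cut is known to be very expensive \cite{orevkov,statman}. The question of a corresponding speed-up theorem for $\gamma$ is raised in Urquhart's history of the rule \cite{story}. We treat it in the following form, whose wording is ours. {\em If $B$ has a proof of size $s$ that uses $\gamma$, how large can its shortest proof without $\gamma$ be?}

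An example shows the difficulty. Every classical tautology in $\neg,\wedge,\vee$ is a theorem of ticket entailment T. The usual proof passes through conjunctive normal form and is exponentially long. With $\gamma$, on the other hand, T contains a full classical Hilbert calculus. If one copies a classical proof step by step without $\gamma$, each detachment yields only $B\vee(A\wedge\neg A)$, and the unwanted disjuncts accumulate.

The known admissibility proofs argue about theories or algebras and state no bound. Nor can a bound be computed from the conclusion alone, because R, E, and T are undecidable \cite{undec}. We know of no earlier elementary upper bound for these logics, and of no earlier speed-up. Theorems \ref{t:R} and \ref{t:T} below give polynomial upper bounds. Theorem \ref{t:EQ} gives a non-elementary lower bound for EQ and TQ.

\section{The Interplay of Rules and Proof Length}

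Our argument resembles the method of Beeson, Veroff, and Wos \cite{bvw}. They first arrange that substitution is applied only to axioms. They then rewrite every line by erasing double negations, an operation that respects modus ponens. Only the axioms are damaged, and finitely many fixed proofs, suitably instantiated, repair them.

We use a different rewriting, $A\mapsto A^+$. It pushes negations inward, erases double negations, and replaces each remaining negation by a substitute. Both modus ponens and $\gamma$ then become inferences about $\wedge$ and $\vee$ alone. Each axiom is again repaired by one fixed proof.

Several ingredients are borrowed. The clauses for $A^+$ write out Meyer's metavaluation inside the logic. For R, the substitutes for negation come from Glivenko's argument and the enthymematic implication of \cite{ab}. For weaker logics they are the pseudocomplements of Atserias, Galesi, and Pudl\'ak \cite{agp}. Ignoring the subformulas that no inference touches is a standard device going back to Parikh \cite{parikh}. The first-order example uses the shortening technique of Solovay and Orevkov (see \cite{orevkov,pudlak}). Its semantics, in which a quantifier chooses its own extension of a finite diagram, is inspired by lower bounds for proofs with few variables \cite{monk}.

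\section{Formalism}

The connectives are $\neg,\wedge,\vee,\to$, with $\to$ binding most weakly. The logic T has the rules of modus ponens and adjunction (from $A$ and $B$ infer $A\wedge B$) and these axioms.
\[
\begin{array}{ll}
\text{A1} & A\to A\\
\text{A2} & (A\to B)\to((B\to C)\to(A\to C))\\
\text{A3} & (A\to B)\to((C\to A)\to(C\to B))\\
\text{A4} & (A\to(A\to B))\to(A\to B)\\
\text{A5} & A\wedge B\to A,\qquad A\wedge B\to B\\
\text{A6} & (A\to B)\wedge(A\to C)\to(A\to B\wedge C)\\
\text{A7} & A\to A\vee B,\qquad B\to A\vee B\\
\text{A8} & (A\to C)\wedge(B\to C)\to(A\vee B\to C)\\
\text{A9} & A\wedge(B\vee C)\to(A\wedge B)\vee C\\
\text{A10} & (A\to\neg A)\to\neg A\\
\text{A11} & (A\to\neg B)\to(B\to\neg A)\\
\text{A12} & \neg\neg A\to A
\end{array}
\]
Write $\Box A$ for $(A\to A)\to A$. The logic E adds to T the axioms
\[
\text{E1}\quad ((A\to A)\to B)\to B,\qquad \text{E2}\quad \Box A\wedge\Box B\to\Box(A\wedge B).
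\]
The logic R adds $A\to((A\to B)\to B)$ to T, and RM adds $A\to(A\to A)$ to R.

Through Section 7, L is T together with finitely many further axioms, and L$^\gamma$ is L with the rule $\gamma$. A proof is a sequence of formulas, each a substitution instance of an axiom or a consequence of earlier lines by a rule. Its {\em size} is its number of symbols. Constants in $O$-notation depend only on L.

We use freely the following theorems of T \cite{ab}: the distributive lattice laws, the De Morgan and double-negation laws, and
\[
A\vee\neg A,\qquad A\wedge(A\to B)\to B,\qquad A\wedge\neg B\to\neg(A\to B).
\]

A {\em prime theory} is a set $\Theta$ of formulas that contains the theorems of L, is closed under modus ponens and adjunction, and contains $A$ or $B$ whenever it contains $A\vee B$. A {\em metavaluation} over $\Theta$ is a map $v$ from formulas to $\{0,1\}$ that obeys the truth tables of $\neg,\wedge,\vee$ and two further conditions.
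\begin{itemize}
\item For a variable $p$, if $v(p)=1$ then $p\in\Theta$, and if $v(p)=0$ then $\neg p\in\Theta$.
\item $v(A\to B)=1$ if and only if $(A\to B)\in\Theta$ and $v(A)\le v(B)$.
\end{itemize}
Call L {\em stable} if every metavaluation over every prime theory gives each axiom the value 1. This is the property that Meyer's admissibility proof verifies.

\section{Lattice Reasoning}

Fix formulas $C$ and $G$. For finite lists $\Gamma$ and $\Delta$, the {\em sequent} $\Gamma\seq\Delta$ stands for the formula
\[
C\wedge\textstyle\bigwedge\Gamma\to G\vee\bigvee\Delta .
\]
Call a formula an {\em atom} if it is neither a conjunction nor a disjunction. A {\em lattice valuation} assigns arbitrary truth values to atoms and obeys the truth tables of $\wedge$ and $\vee$. It satisfies $\Gamma\seq\Delta$ if it makes some member of $\Gamma$ false or some member of $\Delta$ true.

\begin{lemma}\label{l:lattice}
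Suppose that every lattice valuation satisfying $S_1,\dots,S_k$ satisfies $S$. Then, after any replacement of atoms by formulas and for any $C$ and $G$, the sequent $S$ has a derivation in T from $S_1,\dots,S_k$. These derivations are all instances of one fixed derivation.
\end{lemma}

\begin{pf}
By the distributive laws, each sequent is interderivable with finitely many sequents of atoms. For sequents of atoms, identity, weakening, and cut are complete, by the completeness of resolution. Identity and weakening follow from A1, A5, and A7. For cut, $P\to Q\vee X$ and $P\wedge X\to Q$ give $P\to P\wedge(Q\vee X)$, and hence $P\to Q$ by distribution. Carry out the derivation once, with variables for the atoms and for $C$ and $G$, and then substitute.
\end{pf}

Let $\Sigma$ be a finite set of formulas, some of which are {\em marked}. Marked formulas must be compound and must have their immediate subformulas in $\Sigma$. Suppose a formula $N_A$ is given for each $A\in\Sigma$. Put $A^+=A$ and $A^-=N_A$ if $A$ is unmarked. For marked formulas put
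\[
\begin{array}{ll}
(\neg A)^+=A^-, & (\neg A)^-=A^+,\\
(A\wedge B)^+=A^+\wedge B^+, & (A\wedge B)^-=A^-\vee B^-,\\
(A\vee B)^+=A^+\vee B^+, & (A\vee B)^-=A^-\wedge B^-,\\
(A\to B)^+=(A\to B)\wedge(A^-\vee B^+),\quad & (A\to B)^-=N_{A\to B}\vee(A^+\wedge B^-).
\end{array}
\]
The {\em standing assumptions} are the following sequents, for all $A\in\Sigma$:
\[
\seq A,N_A\qquad\qquad A,N_A\seq\qquad\qquad \seq A,\neg A .
\]

\begin{lemma}\label{l:four}
From the standing assumptions one can derive, in $O(|\Sigma|)$ lines altogether, the following sequents for all $A\in\Sigma$:
\[
\text{(i)}\ \seq A^+,A^-\qquad \text{(ii)}\ A^+,A^-\seq\qquad \text{(iii)}\ A^+\seq A\qquad \text{(iv)}\ A^-\seq\neg A .
\]
\end{lemma}

\begin{pf}
We use induction on $A$. Each step takes boundedly many lines, by Lemma \ref{l:lattice}.

If $A$ is unmarked, (i) and (ii) are assumptions and (iii) is trivial. For (iv), cut $\seq A,\neg A$ against $A,N_A\seq$.

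For marked formulas, (i) and (ii) follow because the two clauses in each row above are dual. For $\neg,\wedge,\vee$, parts (iii) and (iv) follow from the De Morgan and double-negation laws. For $A\to B$, part (iii) is immediate. For (iv), we have $N_{A\to B}\seq\neg(A\to B)$ as in the unmarked case. Also $A^+,B^-\seq A\wedge\neg B$ by induction, and $A\wedge\neg B\to\neg(A\to B)$ is a theorem.
\end{pf}

\begin{lemma}\label{l:axiom}
Let L be stable and let $\alpha$ be an axiom. There is a theorem $\theta_\alpha$, in the variables of $\alpha$, with the following property. Let $\sigma$ be a substitution such that $\alpha\sigma\in\Sigma$ and $\beta\sigma$ is marked for each compound subformula $\beta$ of $\alpha$. Then $\seq(\alpha\sigma)^+$ is derivable in $O(1)$ lines from $\seq\theta_\alpha\sigma$, the standing assumptions, and the sequents of Lemma \ref{l:four}.
\end{lemma}

\begin{pf}
Take new atoms $p^+,p^-$ for the variables $p$ of $\alpha$, and new atoms $N_X$ for the implications $X$ occurring in $\alpha$. Build $\alpha^+$ from them by the clauses for marked formulas. Consider these sequents:
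\begin{itemize}
\item[(a)] $\seq\theta$ for every theorem $\theta$, and $X\seq Y$ for every theorem $X\to Y$, in the original language;
\item[(b)] (i)--(iv) for each variable of $\alpha$;
\item[(c)] $\seq X,N_X$ and $X,N_X\seq$ for each implication $X$ in $\alpha$.
\end{itemize}
Let a lattice valuation satisfy them all. By (a), the true formulas of the original language form a prime theory $\Theta$. By (b) and (c), $\beta^+$ and $\beta^-$ have opposite values for each subformula $\beta$ of $\alpha$. Moreover, the value of $\beta^+$ is $v(\beta)$ for a metavaluation $v$ over $\Theta$. Hence $\alpha^+$ is true, by stability.

By compactness, finitely many sequents of kind (a) suffice. Let $\theta_\alpha$ be the conjunction of the theorems $\theta$ among them, after identifying any extra variables with a variable of $\alpha$. The remaining sequents of kind (a) have fixed proofs. Now apply Lemma \ref{l:lattice}, replacing $p^\pm$ by $(p\sigma)^\pm$, each $N_X$ by $N_{X\sigma}$, and every other atom $X$ by $X\sigma$.
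\end{pf}

\section{The Main Theorem}

The next theorem removes all uses of $\gamma$ at once, provided substitutes for negation are available.

\begin{theorem}\label{t:main}
Let L be stable, and let an L$^\gamma$-proof of $B$ with $\ell$ lines and size $s$ be given. One can compute in polynomial time a set $\Sigma$ of $O(\ell)$ formulas, containing $B$, and a formula $\tau$ of size $O(s)$, as follows.
\begin{enumerate}
\item The formula $\tau$ has an L-proof with $O(\ell)$ lines. It is built from members of $\Sigma$ by $O(\ell)$ applications of connectives, and it has $A\to A$ as a conjunct for every $A\in\Sigma$.
\item For any formulas $C$, $G$, and $N_A$ $(A\in\Sigma)$, the formula $C\to G\vee B$ has an L-derivation with $O(\ell)$ lines from
\[
C\to\tau,\qquad C\to G\vee A\vee N_A,\qquad C\wedge A\wedge N_A\to G\qquad(A\in\Sigma).
\]
If $C$, $G$, and all $N_A$ have size at most $z$, each line has size $O(s(s+z))$.
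\end{enumerate}
\end{theorem}

\begin{pf}
For each axiom line $\alpha\sigma$, mark $\beta\sigma$ for every compound subformula $\beta$ of $\alpha$. Mark the major premiss of each modus ponens and the conclusion of each adjunction. For each use of $\gamma$ with premisses $X$ and $\neg X\vee Y$, mark $\neg X\vee Y$ and $\neg X$.

Let $\Sigma$ consist of the lines, the marked formulas, and the immediate subformulas of marked formulas. Each line contributes boundedly many of its own subformulas, so $\Sigma$ has $O(\ell)$ members, of total size $O(s)$. Let $\tau$ be the conjunction of $A\to A$ and $A\vee\neg A$ for $A\in\Sigma$, and of $\theta_\alpha\sigma$ for the axiom lines $\alpha\sigma$. This gives part 1.

For part 2, peel the conjuncts off $C\to\tau$ one at a time. In $O(\ell)$ lines this gives $\seq\theta$ for every conjunct $\theta$. The standing assumptions are now available, and so are the sequents of Lemma \ref{l:four}.

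We derive $\seq A^+$ for each line $A$ in turn. Axiom lines are covered by Lemma \ref{l:axiom}, and adjunction is immediate. Suppose $Y$ is inferred from $X$ together with either $X\to Y$ or $\neg X\vee Y$. In both cases the translation of the second premiss yields $\seq X^-,Y^+$. With $\seq X^+$ and (ii), this gives $\seq Y^+$. Finally, $\seq B^+$ and (iii) give $\seq B$, which is $C\to G\vee B$.

Each step takes $O(1)$ lines. Each node of a formula $A$ contributes $O(s+z)$ symbols to $A^+$ or $A^-$, which gives the size bound.
\end{pf}

\section{The Logics R and RM}

\begin{lemma}\label{l:stable}
T, E, R, and RM are stable.
\end{lemma}

\begin{pf}
Let $v$ be a metavaluation over $\Theta$. The induction used for (iii) and (iv) shows that $v(A)=1$ implies $A\in\Theta$, and that $v(A)=0$ implies $\neg A\in\Theta$.

Each axiom has the form $X_1\to(\cdots\to(X_k\to Y))$ with $Y$ free of $\to$. If $X_1,\dots,X_j$ have value 1, they lie in $\Theta$, and so does the tail of the axiom that follows them. It therefore suffices to show that $v(Y)=1$ whenever every $v(X_i)=1$. For E1 and E2 this follows from $v(A\to A)=1$ and the closure of the value 1 under modus ponens. For the other axioms it follows from that closure and the truth tables.
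\end{pf}

\begin{lemma}\label{l:discharge}
The following derivations can be made in R in $O(1)$ lines.
\begin{enumerate}
\item From $\tau\to(X\to X)$ and $\tau\to(Y\to Y)$, derive $\tau\to(Z\to Z)$, where $Z$ is $\neg X$, $X\wedge Y$, $X\vee Y$, or $X\to Y$.
\item Let $N$ be $\tau\wedge A\to B$. From $D\to\tau$, $\tau\to(D\to D)$, $\tau\to(A\to A)$, and $D\wedge(A\vee N)\to B$, derive $D\to B$.
\end{enumerate}
\end{lemma}

\begin{pf}
In each case of part 1, $(X\to X)\wedge(Y\to Y)\to(Z\to Z)$ is a theorem, by A11, A6, A8, or A3 respectively.

For part 2, the extra axiom of R gives $D\to((D\to D)\to D)$. With $\tau\to(D\to D)$ and A2 we get $D\to(\tau\to D)$, and hence $D\to(\tau\wedge A\to D)$. We also have $D\to(A\to A)$, and hence $D\to(\tau\wedge A\to A)$. By A6,
\[
D\to(\tau\wedge A\to D\wedge A).
\]
The last hypothesis gives $D\wedge A\to B$, so $D\to N$ follows by A3. Thus $D\to D\wedge(A\vee N)$, and the last hypothesis yields $D\to B$.
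\end{pf}

\begin{theorem}\label{t:R}
Let L be R, RM, or any other stable extension of R. An L$^\gamma$-proof with $\ell$ lines and size $s$ can be converted in polynomial time to an L-proof of the same formula with $O(\ell)$ lines and size $O(s^3)$.
\end{theorem}

\begin{pf}
Let $B$ be the conclusion. Take $\tau$ and $\Sigma=\{A_1,\dots,A_n\}$ from Theorem \ref{t:main}, and define
\[
N_A=(\tau\wedge A\to B),\qquad D_0=\tau,\qquad D_j=D_{j-1}\wedge(A_j\vee N_{A_j}).
\]
In $O(\ell)$ lines we prove $D_j\to\tau$ and $D_n\to D_j$ for all $j$.

Put $C=D_n$ and $G=B$. Then $C\to G\vee A\vee N_A$ is provable from the definition of $C$. The formula $C\wedge A\wedge N_A\to G$ follows from $C\to\tau$ and the theorem $X\wedge(X\to Y)\to Y$. Theorem \ref{t:main} now gives $D_n\to B$.

All the $D_j$ together are built from $\Sigma$ by $O(\ell)$ applications of connectives. So part 1 of Lemma \ref{l:discharge} proves all the formulas $\tau\to(D_j\to D_j)$ in $O(\ell)$ lines. Part 2 leads from $D_j\to B$ to $D_{j-1}\to B$. We arrive at $\tau\to B$, and $\tau$ is provable.

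The formulas $N_A$ have size $O(s)$, and $C$ has size $O(s^2)$. The formula $C$ does not occur inside any $A^+$ or $A^-$, so every line has size $O(s^2)$. Each step of the construction is explicit and takes polynomial time.
\end{pf}

\section{Entailment and Ticket Entailment}

The proof of Lemma \ref{l:discharge} uses the extra axiom of R, so E and T need other substitutes for negation. Let MLK be Gentzen's propositional sequent calculus, with cut, restricted to formulas built with $\wedge,\vee,\top,\bot$. We quote one result, which is the combined work of Atserias, Galesi, and Pudl\'ak \cite{agp}, Je\v r\'abek \cite{jer}, and Buss, Kabanets, Kolokolova, and Kouck\'y \cite{bkkk}.

\medskip\noindent{\bf Threshold formulas.} {\em There are MLK formulas $\Th_k(x_1,\dots,x_n)$, for $0\le k\le n+1$, such that the following sequents have MLK proofs of size polynomial in $n$, for all $i$ and all $k\le n$:}
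\[
\seq\Th_0\qquad\qquad \Th_{n+1}\seq\qquad\qquad \Th_k[\bot/x_i]\seq\Th_{k+1}[\top/x_i].
\]

\begin{theorem}\label{t:T}
Let L be T, E, or any other stable extension of T. A formula with an L$^\gamma$-proof of size $s$ has an L-proof of size $s^{O(1)}$.
\end{theorem}

\begin{pf}
Take $B$, $\tau$, and $\Sigma=\{A_1,\dots,A_n\}$ as before. For any MLK formula $\varphi$, induction on $\varphi$ gives polynomial-size MLK proofs of $\varphi\seq x_i,\varphi[\bot/x_i]$ and of $x_i,\varphi[\top/x_i]\seq\varphi$. With the quoted result we obtain polynomial-size MLK proofs of
\[
\Th_k\seq x_i,\Th_k[\bot/x_i]\qquad\text{and}\qquad x_i,\Th_k[\bot/x_i]\seq\Th_{k+1}.\tag{$*$}
\]
Replace each $x_i$ by $A_i$, $\top$ by $\tau$, and $\bot$ by $B$. Read sequents as in Section 4, with $\tau$ for $C$ and $B$ for $G$. Every MLK axiom and inference then has a polynomial-size derivation in T, by the lattice laws. We keep the names $\Th_k$ for the resulting formulas.

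Now fix $k\le n$, and apply Theorem \ref{t:main} with
\[
C=\tau\wedge\Th_k,\qquad G=B\vee\Th_{k+1},\qquad N_{A_i}=\Th_k[\bot/x_i].
\]
Its hypotheses follow from the translations of $(*)$. We obtain
\[
\tau\wedge\Th_k\to B\vee\Th_{k+1}.
\]
We also have $\tau\to B\vee\Th_0$ and $\tau\wedge\Th_{n+1}\to B$. Successive cuts give $\tau\to B$, and hence $B$.
\end{pf}

\begin{corollary}
A tautology in $\neg,\wedge,\vee$ with a classical Frege proof of size $s$ has a proof in T of size $s^{O(1)}$.
\end{corollary}

\begin{pf}
Classical Frege systems simulate one another polynomially \cite{cr}. Choose one whose only rule is $\gamma$. Its finitely many axioms are theorems of T, so Theorem \ref{t:T} applies.
\end{pf}

Ackermann's own calculus is, up to the choice of axioms, E$^\gamma$ with the further rule $\delta$: from $X\to(Y\to Z)$ and $Y$ infer $X\to Z$.

\begin{corollary}
A formula with a proof of size $s$ in E$^\gamma$ with $\delta$ has a proof in E of size $s^{O(1)}$.
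\end{corollary}

\begin{pf}
The proofs of Theorems \ref{t:main} and \ref{t:T} tolerate uses of $\delta$ whose conclusions have already been proved. Add each such conclusion to $\tau$, and mark $X\to(Y\to Z)$, $Y\to Z$, and $X\to Z$. The translated premisses give $\seq X^-,Z^+$ by (ii). Together with $\seq X\to Z$, this is $\seq(X\to Z)^+$.

So we go through the given proof in order. At each use of $\gamma$ we apply the construction to the original proof up to that line, reusing the conclusions already obtained. This is done at most $s$ times and yields a polynomial-size proof in E with $\delta$.

To remove $\delta$, derive both $A$ and $\Box A$ for each line $A$. If $A$ is an implication, then $A\to\Box A$ is a theorem of E; this covers axioms and conclusions of $\delta$. Adjunction is handled by E2. For modus ponens, $X\to Y$ yields $\Box X\to\Box Y$. Each use of $\delta$ is replaced by means of the theorem $\Box Y\to((Y\to Z)\to Z)$. These facts about E are standard \cite{ab}, and each use takes $O(1)$ lines.
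\end{pf}

\section{A First-Order Example}

We now add $\forall$, with $\exists x$ abbreviating $\neg\forall x\neg$. The language has predicate symbols but no function symbols, constants, or equality. The logics TQ and EQ extend T and E by the rule of generalization and the axioms below. In Q1, $y$ is free for $x$ in $A$. In Q2 and Q3, $x$ is not free in $A$. Axiom Q6 belongs to EQ only.
\[
\begin{array}{ll@{\qquad}ll}
\text{Q1} & \forall xA\to A[y/x] & \text{Q4} & \forall x(A\to B)\to(\forall xA\to\forall xB)\\
\text{Q2} & \forall x(A\to B)\to(A\to\forall xB) & \text{Q5} & \forall xA\wedge\forall xB\to\forall x(A\wedge B)\\
\text{Q3} & \forall x(A\vee B)\to A\vee\forall xB & \text{Q6} & (\forall x(A\to A)\to B)\to B
\end{array}
\]
Write $A\supset B$ for $\neg A\vee B$. Let $m_0=0$ and $m_{n+1}=2^{m_n}$.

The example concerns numbers and finite sequences of numbers. Read $S(x,y)$ as $y=x+1$, and $E(x,y,z)$ as $z=y+2^x$. Read $\Lev(t,x)$ as ``$x$ is a sequence of length $t$'', and $\Anc(y,x)$ as ``$y$ is a nonempty initial segment of $x$, possibly $x$ itself''. Let $Q$ be a further unary predicate. Let $H_n$ be the sentence obtained by prefixing $\exists o$ to the conjunction of these formulas.
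\[
\begin{array}{ll}
\text{H1} & \forall y\forall z\,(E(o,y,z)\supset S(y,z))\\
\text{H2} & \forall x\forall x'\forall y\forall z\,\bigl(S(x,x')\wedge E(x',y,z)\supset\exists u\,(E(x,y,u)\wedge E(x,u,z))\bigr)\\
\text{H3} & \exists x\,(\Lev(o,x)\wedge\forall y\,\neg\Anc(y,x))\\
\text{H4} & \forall t\forall t'\forall x\,\bigl(S(t,t')\wedge\Lev(t,x)\supset{}\\
& \qquad\exists x'\,(\Lev(t',x')\wedge\forall y\,(\Anc(y,x')\supset\Anc(y,x)\vee Q(y)))\bigr)\\
\text{H5} & \exists t_1\cdots\exists t_n\,\bigl(E(o,o,t_1)\wedge E(t_1,o,t_2)\wedge\cdots\wedge E(t_{n-1},o,t_n)\wedge{}\\
& \qquad\forall x\,(\Lev(t_n,x)\supset\exists y\,(\Anc(y,x)\wedge\neg Q(y)))\bigr)
\end{array}
\]

\begin{lemma}\label{l:short}
The sentence $\neg H_n$ is a theorem of TQ. It has a proof of size $2^{O(n)}$ in TQ with $\gamma$.
\end{lemma}

\begin{pf}
We first argue classically. Call $X$ {\em inductive} if $X(o)$ holds and $X$ is preserved along $S$. Define
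\begin{align*}
X_0(t)&=\exists x\,(\Lev(t,x)\wedge\forall y\,(\Anc(y,x)\supset Q(y))),\\
X_{i+1}(x)&=\forall y\forall z\,(E(x,y,z)\wedge X_i(y)\supset X_i(z)).
\end{align*}
By H3 and H4, $X_0$ is inductive. By H1 and H2, if $X_i$ is inductive then so is $X_{i+1}$. With the witnesses of H5, we pass from $X_n(o)$ to $X_{n-1}(t_1)$ and onward to $X_0(t_n)$, which contradicts H5. There are $O(n)$ steps, each a fixed argument about formulas of size $O(2^n)$. So the classical proof has size $2^{O(n)}$.

Classical logic can be axiomatized by finitely many tautology schemes, $\forall xA\supset A[y/x]$, and $\forall x(A\supset B)\supset(A\supset\forall xB)$ for $x$ not free in $A$, with the rules $\gamma$ and generalization. These axioms have fixed schematic proofs in TQ, by Q1, Q3, and excluded middle. This proves the second assertion.

For the first, take a cut-free proof in a one-sided sequent calculus, and read each sequent as a disjunction. Every axiom and rule is derivable in TQ, the rule for $\forall$ by generalization and Q3.
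\end{pf}

\section{EQ and Colored Trees}

\begin{theorem}\label{t:EQ}
There is a constant $c$ such that, for all $n\ge c$, every proof of $\neg H_n$ in EQ has size at least $m_{n-c}$. Hence $\gamma$ gives a non-elementary speed-up in both EQ and TQ.
\end{theorem}

We shall define truth at levels $0,\dots,J$, with higher levels more lenient. The sentence $H_n$ will be true at level 0, and a short proof in EQ will be sound up to a small loss of level.

Let $n\ge2$, and let $J$ be the largest integer with $2^{2J}<m_n$. For $0\le j\le J$, put $r_j=2^j$ and $K_j=2^{2J-j}$. Thus $r_j\le K_k$ for all $j$ and $k$.

Let $U$ consist of the natural numbers and the finite sequences of natural numbers. Give $S,E,\Lev,\Anc$ their intended meanings, and let any other predicate except $Q$ be empty. A {\em node} is a nonempty sequence. The {\em branch} of a sequence is the set of its nonempty initial segments, and a number has an empty branch. A {\em run} is a set of consecutive nodes on a branch.

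A {\em coloring} assigns $+$, $0$, or $-$ to each node. It is {\em $(j,k)$-small} if every run of nodes colored $+$ has length at most $r_j$, and every run that avoids $-$ has length at most $K_k$.

Let $a$ assign elements of $U$ to the variables. For a formula $\forall xA$, let $W$ be the union of the branches of the values of its free variables. A {\em move} gives $x$ a value $u$ and recolors the {\em new} nodes, which are those on the branch of $u$ outside $W$.
\begin{itemize}
\item A {\em universal move} of level $j$ uses only $0$ and $-$. Runs of new nodes colored $0$ have length at most $K_j$.
\item An {\em existential move} of level $j$ uses only $+$ and $-$. Runs of new nodes colored $+$ have length at most $r_j$.
\end{itemize}

Fix a number $\lambda$. For a level $j$, an assignment $a$, and a coloring $\chi$, we define the truth of $A$ and of $\neg A$ at $(j,a,\chi)$ by recursion on $A$.
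\begin{itemize}
\item $Q(x)$ is true if $a(x)$ is colored $+$, and $\neg Q(x)$ is true if $a(x)$ is colored $-$. Other literals are evaluated in $U$.
\item $\wedge$ and $\vee$ are read as usual. Negations are pushed through them by De Morgan's laws, and double negations are erased.
\item $\forall xA$ is true if $A$ is true after every universal move of level $j$. The formula $\neg\forall xA$ is true if $\neg A$ is true after some existential move of level $j$.
\item $X\to Y$ is never true. The formula $\neg(X\to Y)$ is true if $X\to Y$ does not {\em hold} at $a$, in the sense defined next.
\end{itemize}
Write $X\le_d Y$ at $a$ if, for every $j\le J-d$ and every $(j,j+d)$-small $\chi$, truth of $X$ at $(j,a,\chi)$ implies truth of $Y$ at $(j+d,a,\chi)$. We allow here a formula $\bot$ that is never true. Say that $X\to Y$ has {\em slack $d$} at $a$ if
\[
X\le_d Y\quad\text{and}\quad\neg Y\le_d\neg X\qquad\text{at $\rho\circ a$, for every permutation $\rho$ of $U$.}
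\]
It {\em holds} at $a$ if it has slack $\lambda$.

The following facts are immediate by induction on formulas.
\begin{itemize}
\item Truth depends only on the level, the values of the free variables, and the colors on their branches.
\item Truth is invariant under automorphisms of the tree of sequences.
\item Truth is preserved by raising the level, and by changing colors from $0$ to $+$ or $-$.
\item $A[y/x]$ is true at $a$ exactly when $A$ is true at $a[x\mapsto a(y)]$.
\end{itemize}
Whether an implication holds at $a$ depends only on its {\em pattern}, that is, on which of its free variables have equal values.

The tree branches infinitely. An automorphism fixing $W$ can therefore carry the new nodes of a move away from any finite set of branches. We call this {\em shifting} the move.

\begin{lemma}\label{l:rules}
The following hold at every $a$. In parts 3 and 4, $x$ is not free in $X$.
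\begin{enumerate}
\item The distributive lattice laws hold for $\le_0$. If $X\le_dY$ and $Y\le_eZ$, then $X\le_{d+e}Z$. If $X\le_dY$, then $X\le_{d+1}Y$.
\item $\forall xA\le_0A[y/x]$ and $A[y/x]\le_0\exists xA$.
\item If $X\le_dY$ at $a[x\mapsto u]$ for every $u$, then $X\le_{d+2}\forall xY$ at $a$. Likewise, from $Y\le_dX$ for every $u$ we get $\exists xY\le_{d+2}X$.
\item $\forall x(X\vee Y)\le_0X\vee\forall xY$ and $X\wedge\exists xY\le_0\exists x(X\wedge Y)$.
\item $A\wedge\neg A\le_{2q}\bot$ if $A$ has quantifier depth at most $q$.
\end{enumerate}
\end{lemma}

\begin{pf}
Part 1 follows from the definitions, since a $(j,k)$-small coloring is $(j',k')$-small whenever $j\le j'$ and $k'\le k$.

For part 2, let $\chi$ be $(j,j)$-small, and consider the new nodes on the branch of $a(y)$. Changing $+$ to $0$ on them gives a universal move of level $j$, and changing back preserves truth. Changing $0$ to $-$ on them preserves truth and gives an existential move of level $j$.

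For part 3, let $\chi$ be $(j,j+d+2)$-small. Given a move, shift it away from the branches of the free variables of $X$. Then color $-$ every node that is neither new nor on the branch of a free variable of $X$ or $\forall xY$. Call the result $\chi'$. The truth of $X$ is unchanged.

Suppose $X$ is true at level $j$ and the move is universal of level $j+d+2$. Runs in $\chi'$ that avoid $-$ have length at most $2K_{j+d+2}\le K_{j+d}$, and no $+$ has been added. So $\chi'$ is $(j,j+d)$-small. Hence $Y$ is true at level $j+d$, and so at level $j+d+2$.

Suppose instead that the move is existential of level $j$ and makes $Y$ true. In $\chi'$, runs of $+$ have length at most $2r_j=r_{j+1}$. Runs that avoid $-$ have length at most $K_{j+d+2}+r_j\le K_{j+d+1}$. So $\chi'$ is $(j+1,j+1+d)$-small. Since $Y$ is true at level $j+1$, the formula $X$ is true at level $j+d+1$, and so at level $j+d+2$.

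For part 4, shift a move for $\forall xY$ or $\exists xY$ away from the branches of the free variables of $X$. It is then also a move for the larger quantified formula, and it leaves the truth of $X$ unchanged.

Part 5 is proved by induction on $A$. It is clear for atomic formulas and implications, and the lattice laws handle the connectives. For a quantifier, parts 4 and 2 give $\forall xA\wedge\exists x\neg A\le_0\exists x(\forall xA\wedge\neg A)$ and $\forall xA\wedge\neg A\le_0A\wedge\neg A$. Part 3 then applies.
\end{pf}

Now fix a proof of $\neg H_n$ in EQ, of size $s$. Let $M\le s^{s+1}$ be the number of pairs consisting of an implication that occurs in the proof and a pattern for it.

\begin{lemma}\label{l:gap}
There is $\lambda$ with $2s\le\lambda\le 2s\cdot3^{2^M}$ such that, whenever an implication occurring in the proof has slack $3\lambda$ at $a$, it holds at $a$.
\end{lemma}

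\begin{pf}
Let $\lambda_i=2s\cdot3^i$, and list the $M$ pairs in order of the size of the implication. Let $c_k$ count the $i$ for which one of the first $k$ pairs changes its status (holding or not) when $\lambda$ passes from $\lambda_i$ to $\lambda_{i+1}$.

These changes divide the indices into $c_k+1$ intervals. Within each interval, the truth conditions for the two sides of the next implication, and for their negations, do not depend on $i$. So the next pair changes status at most once there. Hence $c_{k+1}\le2c_k+1$ and $c_M<2^M$.

For some $i<2^M$, then, no pair changes. For this $i$, the parameters $\lambda_i$ and $3\lambda_i$ define the same truth conditions on all subformulas of the proof. Take $\lambda=\lambda_i$.
\end{pf}

\begin{lemma}\label{l:sound}
With this $\lambda$, every axiom line of the proof holds at every $a$.
\end{lemma}

\begin{pf}
By Lemma \ref{l:gap}, an implication occurring in the proof holds as soon as it has slack at most $3\lambda$. We use this throughout.

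A1, A5, A7, A9, A12, Q1, and Q3 have slack 0, by parts 1, 2, and 4 of Lemma \ref{l:rules}. Q5 has slack 2, by parts 2 and 3.

Call a formula {\em modal} if it is built from implications by $\wedge$ and $\forall$. Such a formula is never true. The truth of its negation does not depend on the level or the coloring, and is unchanged by permuting $U$. Say that the formula holds if its negation is not true. Let $P$ and $P'$ be modal. The definition of slack gives two criteria.
\begin{itemize}
\item[(I)] $P\to P'$ has slack 0 at $a$, provided $P'$ holds at $a$ whenever $P$ does.
\item[(II)] $P\to Y$ has slack $d$ at $a$, provided $\neg Y\le_d\bot$ at every $\rho\circ a$ whenever $P$ holds at $a$.
\end{itemize}
All remaining axioms have modal antecedents.

For A2 and A3, apply (I) twice: if two composable implications hold, their composite has slack $2\lambda$. For A6, A8, and A11, apply (I): if the antecedent holds, the consequent has slack $\lambda$. For Q2 and Q4, apply (I) with parts 2 and 3 of Lemma \ref{l:rules}: the consequent has slack $\lambda+2$.

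For A4, suppose that $A\to(A\to B)$ holds. Since $A\to B$ is never true, $A\le_\lambda B$ at every $\rho\circ a$. If $A\to B$ failed to hold, its negation would always be true. Then $\neg(A\to B)\le_\lambda\neg A$ would give $\neg B\le_\lambda\neg A$ at every $\rho\circ a$, and $A\to B$ would hold after all. So (I) applies.

For A10, suppose that $A\to\neg A$ holds. Then $A\le_\lambda A\wedge\neg A\le_{2s}\bot$, so (II) gives slack $\lambda+2s\le3\lambda$.

The formulas $A\to A$ and $\forall x(A\to A)$ always hold. So if the antecedent of E1 or Q6 holds, then $\neg B\le_\lambda\bot$, and (II) applies. Similarly, if $\Box A$ and $\Box B$ hold, then $\neg(A\wedge B)\le_\lambda\bot$. Then $\Box(A\wedge B)$ holds by (II), and E2 holds by (I).
\end{pf}

\noindent{\em Proof of Theorem \ref{t:EQ}\/}.
We claim that the $i$th line $A$ satisfies $\neg A\le_{i(\lambda+2)}\bot$ at every $a$. The claim is vacuous when $i(\lambda+2)>J$, so assume otherwise.

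For axioms it follows from Lemma \ref{l:sound}. Adjunction is immediate, and generalization follows from part 3 of Lemma \ref{l:rules}. For modus ponens, apply the claim for the major premiss $X\to Y$ at level 0, with every node colored $-$. This shows that $X\to Y$ holds at every $a$. Hence $\neg Y\le_\lambda\neg X$, and the claim for $X$ gives the claim for $Y$.

Next we check that $H_n$ is true at level 0. Give $o$ the value 0.
\begin{itemize}
\item Formulas without $Q$ and $\to$ have their ordinary truth values in $U$, because every element can be chosen by a move of either kind. This covers H1--H3.
\item For H4, choose a child $x'$ of $x$ and color the one new node $+$. This is allowed because $r_0=1$.
\item For H5, give $t_i$ the value $m_i$. If a universal move chooses a sequence $x$ of length $m_n$, its whole branch is new. Since $m_n>K_0$, some node on that branch is colored $-$. Choose this node for $y$.
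\end{itemize}
So $\neg\neg H_n$ is true at level 0 for the coloring that is $-$ everywhere. By the claim for the last line, $J<s(\lambda+2)$.

Now $m_n\le2^{2J+2}$, $\lambda\le2s\cdot3^{2^M}$, and $M\le s^{s+1}$. Thus $m_n$ is bounded by a fixed number of iterated exponentials of $s$, and so $s\ge m_{n-c}$ for a constant $c$. Every proof in TQ is a proof in EQ, so Lemma \ref{l:short} gives the speed-up for both logics.\hfill$\blacksquare$

\medskip
\noindent{\em Remark\/}. Neither argument settles the quantified logic RQ. The proof of Theorem \ref{t:R} discharges finitely many hypotheses $A\vee N_A$, and it does not discharge their universal closures. The semantics of this section does not validate the extra axiom of R. The cost of eliminating $\gamma$ from RQ remains open.

\end{document}
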